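# Classification of particles in the flat limit of AdS/CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sending the radius $\ell$ of AdS$_{d+1}$ to infinity contracts $\mathfrak{so}(2,d)$ to the Poincaré algebra. For every $d\ge3$ and every sequence of unitary lowest-weight representations $\mathcal D(\Delta,Y)$, we determine all irreducible Poincaré representations of non-zero momentum that arise in this limit. The spin $Y$ may be bosonic or fermionic and of any symmetry type, and both $\Delta$ and $Y$ may depend arbitrarily on $\ell$. Let $s$ be the length of the first row of $Y$. Massive particles arise when $Y$ is fixed and $\Delta/\ell\to m$. Helicity particles arise when $\Delta(1+s)/\ell\to0$, with a spectrum that we give exactly. Continuous-spin particles arise when $s\to\infty$ and $\Delta s/\ell\to\mu$, but only from long multiplets. There are no other limits. In each case finite Poincaré transformations converge strongly under isometric embeddings of the Hilbert space.

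## 1 Introduction

A region of AdS much smaller than the curvature radius $\ell$ looks flat, and much work on AdS/CFT aims to extract scattering amplitudes from this fact. A prior question is which flat-space particles a conformal multiplet can describe at all. Since the symmetry algebra undergoes an Inönü–Wigner contraction [1], this is a question about limits of unitary representations.

Several such limits are known. For $d=3$, massive particles arise when $\Delta\sim m\ell$, as shown by Evans [2] and Fronsdal [3]. Nguyen [4] made this explicit for all integer spins, including the convergence of the inner product. The sequel [5] keeps $\Delta$ fixed and obtains the helicities $-s,\dots,s$ from a long multiplet and $\pm s$ from a short one. It leaves general $d$ as an expectation. Earlier massless contractions of special multiplets are found in [6,7].

In higher dimensions, Brink, Metsaev and Vasiliev (BMV) predicted the helicity content of a mixed-symmetry gauge field [8], and this was established through field equations in [9,10]. Continuous-spin particles are known to be limits of massive ones at fixed $ms$ [11], and a scaling limit from AdS is discussed in the review [12].

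These works study particular limits. Here we treat all sequences of multiplets at once, and obtain:

1. A necessary and sufficient condition for a given particle to be a flat limit of a given sequence, for all $d\geq3$ and all spins;
2. Strong convergence of finite group transformations under isometric embeddings, whenever the condition holds;
3. A Hilbert-space construction of all continuous-spin particles from long multiplets, and a proof that short multiplets never produce them;
4. The extension of [4,5] to all dimensions, to fermions and to mixed symmetry, with a proof that the BMV spectrum is exactly the set of limits of a gauge multiplet.

To our knowledge the classification is new. We claim no novelty for the scalings themselves or for the BMV list.

Our method uses the Poincaré group of the boundary, which the contraction leaves intact. Boundary momentum space has been used for the flat limit of correlators, for instance in [13]. The matrices $B_I$ below are analogous to the light-cone spin operators whose flat limit was studied by Metsaev [14].

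Section 2 recalls the two families of representations and defines the flat limit. Section 3 writes both in a basis of boundary momenta. Section 4 states and proves the classification, and Section 5 draws its consequences. Four technical derivations are given in the appendices.

## 2 Unitary representations and their contraction

We split bulk indices as $\mu=(a,z)$ with $a=0,\dots,d-1$, and let $I,J=1,\dots,d-1$. The metric is mostly plus and the generators are anti-hermitian, with
$$
\begin{aligned}
[L_{\mu\nu},L_{\rho\lambda}]&=\eta_{\nu\rho}L_{\mu\lambda}-\eta_{\mu\rho}L_{\nu\lambda}-\eta_{\nu\lambda}L_{\mu\rho}+\eta_{\mu\lambda}L_{\nu\rho},\\
[L_{\mu\nu},\mathcal P_\rho]&=\eta_{\nu\rho}\mathcal P_\mu-\eta_{\mu\rho}\mathcal P_\nu,\qquad [\mathcal P_\mu,\mathcal P_\nu]=\ell^{-2}L_{\mu\nu}.
\end{aligned}\tag{2.1}
$$
We work with the universal covering groups.

### 2.1 Lowest-weight modules

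The lowest-energy states of $\mathcal D(\Delta,Y)$ have $\mathcal P^0=i\Delta/\ell$ and span the irreducible $\mathrm{Spin}(d)$ module $V_Y$, with generators $S_{IJ},S_{zI}$. We write $Y=(s_1,\dots,s_r)$ with $r=\lfloor d/2\rfloor$. We set $s=s_1$, and let $h$ be the number of entries with $|s_j|=s$. The quadratic Casimir is
$$
C=\Delta(\Delta-d)+\sum_j s_j(s_j+d-2j).\tag{2.2}
$$

The non-trivial unitary modules are the following [15].

- If $s\le\frac12$ or $h=\frac d2$, then $\Delta\ge s+\frac d2-1$. The module at the bound is a *singleton*.
- Otherwise $\Delta\ge s+d-h-1$. The module at the bound is *short*.

Modules above the bound are *long*. In all cases $\Delta>s$.

Under $\mathrm{Spin}(d-1)$, the module $V_Y$ contains exactly once each $V_\sigma$ with $\sigma_j-s_j\in\mathbb Z$ and
$$
s_j\ge\sigma_j\ge|s_{j+1}|\quad(j<r),\qquad |\sigma_r|\le s_r\quad(d\text{ odd}).\tag{2.3}
$$
We write $\sigma\prec Y$ and call $\sigma$ a *type*. We define
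$$
\mathcal S(\Delta,Y)=\begin{cases}\{\sigma\prec Y\}&\text{long},\\ \{\sigma\prec Y:\ |\sigma_h|=s\}&\text{short},\\ \emptyset&\text{singleton}.\end{cases}\tag{2.4}
$$

Finally, $\tau(Y)$ denotes the irreducible $\mathrm{Spin}(d-2)$ module on which $S_{z,d-1}=is$. For $d\ge4$ its highest weight is $(s_2,\dots,s_r)$, with a suitable orientation. For $d=3$ it is the sign $(-1)^{2s}$.

### 2.2 Poincaré particles

A positive-energy particle is specified by a mass $m\geq0$ and an irreducible representation $\mathcal K$ of the little group. At a momentum with $p^I=0$, the little group is generated by $L_{IJ}$ and $p^0L_{zI}+p^zL_{0I}$. We denote their actions on $\mathcal K$ by $S_{IJ}$ and $T_I$. There are three families [16]:

| particle | mass | $\mathcal K$ | $T_I$ |
|---|---|---|---|
| massive $(m,Y)$ | $m>0$ | $V_Y$ | $mS_{zI}$ |
| helicity $\sigma$ | $0$ | $V_\sigma$ | $0$ |
| continuous spin $(\mu,\tau)$ | $0$ | $L^2(S^{d-2},\tau)$ | $i\mu\,n_I$ |

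In the last row $\mu>0$ and $n\in S^{d-2}$, and $\mathcal K$ is induced from an irreducible representation $\tau$ of $\mathrm{Spin}(d-2)$. In every row $T_I$ is bounded, and $\mathcal K$ contains each type at most once.

### 2.3 Definition of the flat limit

Consider radii $\ell_n\to\infty$ and non-trivial unitary modules $\mathcal D(\Delta_n,Y_n)$, with Hilbert spaces $\mathcal H_n$. For a Poincaré element $g=(x,\Lambda)$, let $U_n(g)$ be the action of $e^{x\cdot\mathcal P}\Lambda$ on $\mathcal H_n$. For $g,g'$ in a compact set and large $n$,
$$
U_n(g)U_n(g')=U_n(g\circ_n g'),\tag{2.5}
$$
where $\circ_n$ converges to the Poincaré product together with all its derivatives. This is the group form of the contraction [17].

A unitary Poincaré representation $\pi$ is a *flat limit* of the sequence if there are isometries $\Omega_n:\mathcal H_\pi\to\mathcal H_n$ such that
$$
\|U_n(g)\,\Omega_n\psi-\Omega_n\,\pi(g)\psi\|\to0\tag{2.6}
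$$
for every $\psi$, uniformly for $g$ in compact sets. This definition is close to that of [17]. Part (a) of the next lemma shows that it is equivalent to a much weaker-looking one, in the spirit of Fell [18].

**Lemma 1.** *(a) Let $\psi$ be a cyclic vector of $\pi$. Then $\pi$ is a flat limit if and only if there are vectors $\psi_n\in\mathcal H_n$ with*
$$
\langle\psi_n,U_n(g)\psi_n\rangle\to\langle\psi,\pi(g)\psi\rangle\tag{2.7}
$$
*uniformly on compact sets.*

*(b) Let $\pi$ be an irreducible flat limit. Let $Z$ be a Casimir operator written as a polynomial in $L_{\mu\nu}$, $\mathcal P_\mu$ and $\ell^{-1}$. Then its eigenvalue on $\mathcal H_n$ tends to the eigenvalue of $Z|_{\ell^{-1}=0}$ on $\pi$.*

The proof is in Appendix A.

## 3 The boundary momentum basis

### 3.1 Wavefunctions

The boundary conformal generators are $L_{ab}$ and
$$
P_a=\mathcal P_a+\ell^{-1}L_{za},\qquad K_a=\ell L_{za}-\ell^2\mathcal P_a,\qquad D=\ell\,\mathcal P_z .\tag{3.1}
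$$
We use the standard realization of $\mathcal D(\Delta,Y)$ through its Wightman two-point function [19,20]. Schwartz functions $f:\mathbb R^{1,d-1}\to V_Y$ give a dense set of smooth vectors. Their norm is $\int f^\dagger\,dG\,f$, where $G$ is a positive matrix-valued measure on the closed forward cone. With $E=p\cdot\partial$, the generators act as
$$
\begin{aligned}
P_a&=ip_a,\qquad D=E+\Delta,\qquad L_{ab}=p_a\partial_b-p_b\partial_a+\Sigma_{ab},\\
K_a&=-i\left[2(E+\Delta)\partial_a-p_a\partial^2-2\Sigma_{ab}\partial^b\right],
\end{aligned}\tag{3.2}
$$
where $\Sigma_{IJ}=S_{IJ}$ and $\Sigma_{0I}=iS_{zI}$. As a check of conventions, the functions $e^{-\ell p^0}v$ have $\mathcal P^0=i\Delta/\ell$ and $L_{zI}=S_{zI}$.

We need only the open cone. There we set $M=\sqrt{-p^2}$, let $\Lambda_p$ be the pure boost from $(M,\vec0)$ to $p$, and write
$$
f(p)=M^{d/2-\Delta}\,\Sigma(\Lambda_p)\,F(p).\tag{3.3}
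$$
Then $D=E+\frac d2$ on $F$, and boundary Lorentz transformations act through Wigner rotations.

Lorentz transformations and dilatations are transitive on the open cone, and the branching (2.3) is multiplicity-free. The norm must therefore be
$$
\|f\|^2=\int d^dp\ \sum_{\sigma\prec Y}w_\sigma\|F_\sigma(p)\|^2,\qquad w_\sigma\ge0.\tag{3.4}
$$
All the $w_\sigma$ vanish exactly when $P^2=0$, which characterizes the singletons [7].

Define $N_a=p^bL_{ba}$. For matrices with transverse indices, write $B_a=(\Lambda_p)_a{}^IB_I$, and similarly for $S_{ab}$ and $T_a$. We show in Appendix B that
$$
L_{za}=\frac{i}{2\ell M^2}\Big[p_a\big(\ell^2M^2-C+D(D-d)-\tfrac12L_{bc}L^{bc}\big)+2(D-2)N_a-2S_{ab}N^b\Big]+\frac{B_a}{\ell M}.\tag{3.5}
$$
The blocks of $B_I$ between types are
$$
(B_I)_{\sigma'\sigma}=(\nu-\delta)\,(S_{zI})_{\sigma'\sigma},\qquad \nu=\Delta-\tfrac d2,\qquad\delta=\tfrac12\big(c(\sigma')-c(\sigma)\big),\tag{3.6}
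$$
where $c(\sigma)=\sum_j\sigma_j(\sigma_j+d-1-2j)$ is the Casimir of $\mathfrak{so}(d-1)$.

### 3.2 Inner product and null states

By the Gelfand–Tsetlin formulae [21], a block $(S_z)_{\sigma'\sigma}$ with $\sigma'\ne\sigma$ is non-zero exactly when $\sigma$ and $\sigma'$ differ by one unit in one entry. We call this a *step*.

The bracket in (3.5) preserves each type. Anti-hermiticity of $L_{za}$ between different types therefore gives, for every step,
$$
w_{\sigma'}(\nu-\delta)=w_\sigma(\nu+\delta).\tag{3.7}
$$
That conformal invariance fixes the weights in this way is well known; see for example [20].

**Lemma 2.** *$w_\sigma>0$ if and only if $\sigma\in\mathcal S(\Delta,Y)$.*

*Proof.* We may exclude singletons, so some weight is positive. For odd $d$, a spatial reflection preserves the module. The set of types with $w_\sigma>0$ is then invariant under $\sigma_r\to-\sigma_r$.

If $s\le\frac12$ or $h=\frac d2$, there is either a single type or a pair related by this reflection, and the claim follows.

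Otherwise, note that raising $\sigma_j$ gives $\delta=\sigma_j+\frac d2-j$, and that only entries with $j\ge h$ can change. Hence
$$
|\delta|\le s+\tfrac d2-h-1,\tag{3.8}
$$
with equality exactly for steps between $|\sigma_h|=s$ and $|\sigma_h|=s-1$. The right-hand side is positive and equals $\nu$ at the unitarity bound.

For a long module $\nu>|\delta|$, so (3.7) relates all weights by positive factors.

For a short module, the steps saturating (3.8) force $w_\sigma=0$ at $|\sigma_h|=s-1$. The other steps propagate this zero to all $|\sigma_h|<s$. The types with $|\sigma_h|=s$ are connected by steps with $|\delta|<\nu$, unless $d$ is odd and $h=r$. In that case they form a pair related by the reflection. ∎

We now drop the null components and absorb $\sqrt{w_\sigma}$ into $F_\sigma$. The wavefunction takes values in
$$
\mathcal K(\Delta,Y)=\bigoplus_{\sigma\in\mathcal S(\Delta,Y)}V_\sigma ,
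$$
with the ordinary $L^2$ norm. By (3.7), formula (3.5) continues to hold with $B$ replaced by
$$
(\hat B_I)_{\sigma'\sigma}=\operatorname{sgn}(\nu)\sqrt{\nu^2-\delta^2}\;(S_{zI})_{\sigma'\sigma}.\tag{3.9}
$$

### 3.3 Poincaré particles in the same basis

Let $\mathcal O_+$ be the half $p^z>0$ of a forward mass shell. We parametrize it by $p^a$ with $M>m$, so that
$$
p^z=q\equiv\sqrt{M^2-m^2},
$$
and the invariant measure is $d^dp/q$. As standard Lorentz transformation we take a boost along $z$ followed by $\Lambda_p$.

On wavefunctions $\varphi\in L^2(\mathcal O_+,\mathcal K)$, the generators $L_{ab}$ act through the same Wigner rotations as before. The others are
$$
\mathcal P_a=ip_a,\qquad\mathcal P_z=iq,\qquad L_{za}=-\frac q{M^2}\,(p_aE+N_a)+\frac{T_a}{M}.\tag{3.10}
$$
By covariance it suffices to check the last formula at $p^I=0$. There $L_{z0}=q\,\partial_M$ causes no Wigner rotation, which gives the component $a=0$. The little-group generator $ML_{zI}+qL_{0I}$ acts as $T_I$, and $N_I=ML_{0I}$. This gives the components $a=I$.

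## 4 Particles in the flat limit

We write $s_n$ for the first entry of $Y_n$.

**Theorem.** *Let $d\ge3$, let $\ell_n\to\infty$, and let $\mathcal D(\Delta_n,Y_n)$ be non-trivial unitary modules. An irreducible unitary Poincaré representation of non-zero momentum is a flat limit of this sequence if and only if it has positive energy, is one of the following, and the stated condition holds.*

- ***(M)** Massive $(m,Y)$: $\ \Delta_n/\ell_n\to m$, and $Y_n=Y$ for large $n$.*
- ***(H)** Helicity $\sigma$: $\ \Delta_n(1+s_n)/\ell_n\to0$, and $\sigma\in\mathcal S(\Delta_n,Y_n)$ for large $n$.*
- ***(C)** Continuous spin $(\mu,\tau)$: $\ s_n\to\infty$ and $\Delta_ns_n/\ell_n\to\mu$, and for large $n$ the module is long with $\tau(Y_n)=\tau$.*

*Any finite direct sum of distinct helicity representations satisfying (H) is also a flat limit.*

Sections 4.1 and 4.2 prove sufficiency, and Section 4.3 proves necessity.

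### 4.1 Contraction of the generators

We first reduce the problem to one about the matrices $\hat B_I$. Let $\pi$ be a particle, or a finite sum of distinct helicity particles, with data $(m,\mathcal K,T_I)$. Suppose that
$$
C_n/\ell_n^2\to m^2.\tag{4.1}
$$
Suppose also that there are $\mathrm{Spin}(d-1)$-equivariant partial isometries $\iota_n:\mathcal K\to\mathcal K(\Delta_n,Y_n)$, isometric on each given type for large $n$, such that
$$
\ell_n^{-1}\hat B_I\,\iota_nv-\iota_nT_Iv\to0\tag{4.2}
$$
for every $v$ of definite type. We claim that $\pi$ is then a flat limit.

Define $\Gamma_n:L^2(\mathcal O_+,\mathcal K)\to\mathcal H_n$ by
$$
F=\Gamma_n\varphi=q^{-1/2}e^{i\Theta_n(M)}\,\iota_n\varphi,\qquad M\Theta_n'=\ell_nq_n,\qquad q_n=\sqrt{\max(M^2-C_n/\ell_n^2,\,0)}.\tag{4.3}
$$
The phase $\Theta_n$ is that of a radial WKB wave. We have $\|\Gamma_n\|\le1$ and $\langle\Gamma_n\varphi,\Gamma_n\varphi'\rangle\to\langle\varphi,\varphi'\rangle$.

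Let $\mathcal F$ be the space of smooth functions with compact support in $\mathcal O_+$ and finitely many types. On the support of such a function, $q_n\to q$ with all derivatives.

Commuting the scalar prefactor of (4.3) through the generators leaves $L_{ab}$ and $N_a$ unchanged. It replaces $E$ by $i\ell_nq_n+E'$, where $E'=E-M^2/2q^2$. Since $D(D-d)=E^2-d^2/4$ on $F$, we obtain
$$
\begin{aligned}
\ell_n^2M^2-C_n+D(D-d)\ &\longmapsto\ i\ell_n\Big(2q_nE'+\frac{M^2}{q_n}\Big)+E'^2-\frac{d^2}4=2i\ell_n\,qE+o(\ell_n),\\
2(D-2)N_a\ &\longmapsto\ 2i\ell_n\,qN_a+o(\ell_n).
\end{aligned}\tag{4.4}
$$
The terms of order $\ell_n^2$ have cancelled exactly, which is why the full Casimir appears in $q_n$. The remaining terms in the bracket of (3.5) do not depend on $n$. Together with (4.2), this shows that (3.5) tends to the generator $L_{za}$ of (3.10).

Furthermore, $\mathcal P_z=D/\ell_n$ tends to $iq$, and $\mathcal P_a=ip_a-L_{za}/\ell_n$ tends to $ip_a$. Hence every generator $X$ satisfies
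$$
\|(X\Gamma_n-\Gamma_nX)\varphi\|\to0,\qquad\varphi\in\mathcal F.\tag{4.5}
$$
The convergence is uniform over families with a fixed compact support, a fixed finite set of types and bounded derivatives.

Finite Lorentz transformations do not preserve $\mathcal O_+$, so (4.5) cannot simply be exponentiated. We show in Appendix C that nevertheless
$$
\langle\Gamma_n\varphi',U_n(g)\Gamma_n\varphi\rangle\to\langle\varphi',\pi(g)\varphi\rangle,\qquad\varphi,\varphi'\in\mathcal F,\tag{4.6}
$$
uniformly on compact sets of the whole Poincaré group. A vector with a non-zero component in each irreducible summand is cyclic. Lemma 1(a) then proves the claim.

### 4.2 The three families

It remains to verify (4.1) and (4.2).

**Massive particles.** Under (M), the module is long for large $n$, and (4.1) follows from (2.2). We take $\iota_n=1$. As $\delta$ is bounded and $\nu_n/\ell_n\to m$, equation (3.9) gives $\hat B_I/\ell_n\to mS_{zI}$.

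**Helicity particles.** Under (H), we have $s_n<\Delta_n=o(\ell_n)$, so $C_n/\ell_n^2\to0$. We take for $\iota_n$ the inclusion of the relevant types. Since $\|S_{zI}\|=s_n$, equation (3.9) gives, for $v$ of definite type,
$$
\ell_n^{-1}\|\hat B_I\iota_nv\|\le\ell_n^{-1}|\nu_n|\,s_n\,\|v\|\to0 .
$$

**Continuous-spin particles.** Under (C), again $s_n<\Delta_n=o(\ell_n)$, so $C_n/\ell_n^2\to0$. The module is long, so $\mathcal K(\Delta_n,Y_n)=V_{Y_n}$. Appendix D constructs equivariant partial isometries $\iota_n:L^2(S^{d-2},\tau)\to V_{Y_n}$ such that, on each type,
$$
s_n^{-1}S_{zI}\,\iota_nv-\iota_n\,(in_I)v\to0.\tag{4.7}
$$
For fixed $\sigma,\sigma'$ we have $s_n\sqrt{\nu_n^2-\delta^2}/\ell_n\to\mu$. Hence (4.2) holds with $T_I=i\mu n_I$.

### 4.3 Absence of other limits

Now let $\pi$ be any irreducible flat limit of non-zero momentum.

**Positive energy.** By (3.1), a fixed boundary Poincaré transformation acts on $\mathcal H_n$ as $U_n(g_n)$, where $g_n$ converges to the same transformation of flat space. So (2.6) also holds for the boundary Poincaré group. Consider an operator obtained by smearing this group with an integrable function, or with an integrable function of the translations alone. If it annihilates infinitely many $\mathcal H_n$, then it annihilates $\pi$.

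Apply this to $\chi(p)$, where $\chi$ is a test function supported outside the closed forward cone. It follows that $p^0\ge0$ on the orbit of $\pi$. Thus $\pi$ belongs to one of the three families of Section 2.2.

**Spin content.** Let $\sigma$ be a type of $\pi$, and let $\chi\ge0$ be a non-zero test function supported in the part $M>m$ of the forward cone. Consider
$$
A=\int_{\mathrm{Spin}(1,d-1)}d\Lambda\ \chi(p)\,\chi(\Lambda^{-1}p)\ \overline{\operatorname{tr}_\sigma\!\big(\Lambda_p^{-1}\Lambda\,\Lambda_{\Lambda^{-1}p}\big)}\ U(\Lambda).\tag{4.8}
$$
The coefficient is smooth and compactly supported in $(p,\Lambda)$, so $A$ is a smeared operator of the above kind.

Write $\Lambda=\Lambda_p\,u\,\Lambda_{p'}^{-1}$ with $u\in\mathrm{Spin}(d-1)$. The integral over $u$ projects onto type $\sigma$. Hence $(AF)(p)$ is a positive multiple of $\chi(p)\int\chi(p')F_\sigma(p')$, where $p'$ runs over the boundary mass shell of $p$.

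So $A\neq0$ on $\pi$, while by Lemma 2 we have $A=0$ on any module with $\sigma\notin\mathcal S(\Delta,Y)$. We conclude that
$$
\sigma\in\mathcal S(\Delta_n,Y_n)\quad\text{for large }n.\tag{4.9}
$$
By (2.3), all entries of $Y_n$ except the first are therefore bounded.

**Casimir operators.** Set $L_{\mu*}=\ell\,\mathcal P_\mu$, where $*$ is the second timelike direction. For $1\le k\le\frac{d+1}2$, let $Z_k$ be the invariant square of the antisymmetrized product $L^{\wedge k}$. For even $d$ we also use the Pfaffian $Z_{\rm Pf}=L^{\wedge(d/2+1)}$.

The index $*$ occurs at most once in each antisymmetrized product. Thus $Z_k/\ell^2$ and $Z_{\rm Pf}/\ell$ are polynomials in $\ell^{-1}$. Up to constants, they reduce at $\ell^{-1}=0$ to the squares of the Pauli–Lubanski tensors $\mathcal P\wedge L^{\wedge(k-1)}$ and to the top such tensor.

At a given momentum these tensors involve only little-group generators. Their values, up to non-zero constants, are as follows (see also [16]).

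- For $k=1$ one obtains $m^2$.
- For a massive particle, one obtains $m^2$ times the square of $S^{\wedge(k-1)}$ for $\mathfrak{so}(d)$. For $Z_{\rm Pf}$ one obtains $m$ times the Pfaffian of $\mathfrak{so}(d)$.
- For a massless particle and $k\ge2$, one obtains the square of $T\wedge S^{\wedge(k-2)}$. This is $\mu^2$ times the square of $S^{\wedge(k-2)}$ for $\mathfrak{so}(d-2)$. For $Z_{\rm Pf}$ one obtains $\mu$ times the Pfaffian of $\mathfrak{so}(d-2)$. Helicity particles have $\mu=0$.

Such squares, together with the Pfaffian, generate all Casimirs of an orthogonal algebra. The Poincaré Casimirs therefore determine $(m,Y)$ for a massive particle. They determine $(\mu,\tau)$ for a continuous-spin particle, except for the sign $\tau$ when $d=3$. By Lemma 1(b), any two irreducible flat limits of one sequence share all these eigenvalues.

**Growth of $\Delta$ and $s$.** Let $l_0=\nu$ and $l_j=s_j+\frac d2-j$. By the Harish-Chandra isomorphism, $Z_2$ acts on $\mathcal D(\Delta,Y)$ as a symmetric polynomial in the $l_j^2$. Its leading part is proportional to $\sum_{j<k}l_j^2l_k^2$, and the remainder is at most quadratic in the $l_j$.

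Along our sequence $l_2,\dots,l_r$ are bounded. With a suitable normalization,
$$
C=l_0^2+l_1^2+O(1),\qquad Z_2=l_0^2\,l_1^2+O(1+l_0^2+l_1^2).\tag{4.10}
$$
Both are $O(\ell_n^2)$ by Lemma 1(b). Hence $\Delta_n(1+s_n)/\ell_n$ is bounded.

**Identification of the limit.** Take any subsequence. It has a further subsequence on which $\Delta_n(1+s_n)/\ell_n\to\lambda$, the module $\tau(Y_n)$ is constant, and $s_n$ is either constant or tends to infinity. There are three cases.

1. *$\lambda=0$.* By (4.9), condition (H) holds for $\sigma$, so the helicity particle $\sigma$ is a flat limit. Then $\pi$ has $m=\mu=0$. As it contains the type $\sigma$, it is that helicity particle.
2. *$\lambda>0$ and $s_n$ constant.* Condition (M) holds for some massive particle. This particle has the same Casimirs as $\pi$, so it equals $\pi$.
3. *$\lambda>0$ and $s_n\to\infty$.* For large $n$ we have $h=1$, so a short module contains only types with $|\sigma_1|=s_n$. By (4.9) the modules are therefore long. Condition (C) holds with $\mu=\lambda$, and the resulting particle has the same Casimirs as $\pi$. For $d=3$ it also has the same sign $\tau$, because $\sigma-s_n\in\mathbb Z$. So it equals $\pi$.

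Every subsequence thus has a further subsequence satisfying the condition listed for $\pi$. The full sequence then satisfies that condition too. This completes the proof of the theorem. ∎

## 5 Discussion

Every positive-energy particle of non-zero momentum is a flat limit of lowest-weight modules, and the theorem says exactly of which sequences. For $d=3$ and integer spin, the contraction of [4] falls under (M).

At fixed $(\Delta,Y)$, the theorem gives the flat limit
$$
\mathcal D(\Delta,Y)\ \longrightarrow\ \bigoplus_{\sigma\in\mathcal S(\Delta,Y)}\pi_\sigma ,\tag{5.1}
$$
where $\pi_\sigma$ is the particle of helicity $\sigma$, and it shows that no other particle occurs. For $d=3$ and integer spin, this is the particle content found in [5]. For short modules it is the BMV spectrum, now as a statement about convergence of unitary group representations. For singletons the sum is empty.

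The theorem also covers spins that grow with the radius. Consider long symmetric-tensor multiplets with $\Delta\sim\ell^\alpha$ and $s\sim\ell^\beta$, with fixed prefactors and $0\le\beta\le\alpha$.

- For $\alpha+\beta<1$, only helicity particles arise.
- For $\alpha+\beta=1$, one obtains a massive particle if $\beta=0$ and a continuous-spin particle if $\beta>0$.
- For $\alpha+\beta>1$, no particle arises.

The Casimirs alone do not decide the outcome. Take $Y=(s,0,\dots,0)$ with $s^2/\ell\to\mu$, and $\Delta=s+d-2+\gamma$ with $\gamma\ge0$ bounded. If $\gamma>0$, the sequence converges to a continuous-spin particle, however fast $\gamma$ tends to zero. If $\gamma=0$, the rescaled Casimirs have the same limits, but there is no flat limit of non-zero momentum. Exactly conserved higher-spin currents therefore never give continuous spin, while an arbitrarily small anomalous dimension suffices.

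Two questions are not addressed here. We have not classified limits of zero momentum, which are representations of the Lorentz group alone. Also, definition (2.6) records which particles occur and does not assign them multiplicities. Beyond kinematics, it would be interesting to apply the scaling (C) to correlators of large-spin operators, as a possible source of continuous-spin amplitudes.

## A From matrix elements to isometries

We prove Lemma 1.

**Part (a).** Equation (2.6) implies (2.7) with $\psi_n=\Omega_n\psi$. Conversely, (2.5) and (2.7) give
$$
\langle U_n(g)\psi_n,U_n(g')\psi_n\rangle\to\langle\pi(g)\psi,\pi(g')\psi\rangle\tag{A.1}
$$
uniformly on compact sets.

Choose $g_1,g_2,\dots$ so that the vectors $\pi(g_j)\psi$ are linearly independent and span a dense subspace. Apply the Gram–Schmidt procedure to the first $N(n)$ of them, and to the corresponding vectors $U_n(g_j)\psi_n$. Here $N(n)$ increases sufficiently slowly that every $j$ is eventually included and the second family is independent.

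Map the first orthonormal family to the second. Extend this map to an isometry $\Omega_n$, which is possible because $\mathcal H_n$ is infinite-dimensional. By (A.1), $\Omega_n\pi(g_j)\psi-U_n(g_j)\psi_n\to0$ for each $j$.

Approximating $\pi(g)\psi$ by a finite combination of the $\pi(g_j)\psi$ and using (A.1) again, we get
$$
\Omega_n\pi(g)\psi-U_n(g)\psi_n\to0\tag{A.2}
$$
for every $g$. By (A.1) both terms are asymptotically equicontinuous in $g$, so the convergence is uniform on compact sets.

Replacing $g$ by $gg_j$ and using (2.5) gives (2.6) on the vectors $\pi(g_j)\psi$. It then holds on all vectors by density.

**Part (b).** For a test function $u$ on the Poincaré group, set
$$
\psi_n[u]=\int dg\,u(g)\,U_n(g)\Omega_n\psi,\qquad\psi[u]=\int dg\,u(g)\,\pi(g)\psi,
$$
and choose $u$ with $\psi[u]\ne0$.

By (2.5), each generator acts on $U_n(g)$ as a vector field in $g$ that converges smoothly to its Poincaré counterpart. Integrating by parts gives $Z\psi_n[u]=\psi_n[u_n]$. Here $u_n\to u_\infty$ uniformly, with fixed compact support, and $Z|_{\ell^{-1}=0}\,\psi[u]=\psi[u_\infty]$. Taking the inner product with $\psi_n[u]$ and using (2.6) proves the claim.

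## B The special conformal generator

We derive (3.5) and (3.6). Write $K_a=-ik_a$, and define
$$
\xi_a=p^b\Sigma_{ba},\qquad\Sigma^\perp_{ab}=\Sigma_{ab}-\frac{p_a\xi_b-p_b\xi_a}{p^2}.
$$
Then $p^a\Sigma^\perp_{ab}=0$ and $N_a=p^2\partial_a-p_aE+\xi_a$.

The terms containing $\partial^2$ cancel in the transverse part of $k_a$, which leaves
$$
\begin{aligned}
p^2k_a-p_a\,p\cdot k&=2(D-2)(p^2\partial_a-p_aE)-2(p^2\Sigma_{ab}-p_a\xi_b)\partial^b\\
&=2(D-2)(N_a-\xi_a)-2\Sigma^\perp_{ab}(N^b-\xi^b)+2\xi_aE\\
&=2(D-2)N_a-2\Sigma^\perp_{ab}N^b-2b_a ,
\end{aligned}\tag{B.1}
$$
where
$$
b_a=(\Delta-1)\xi_a-\Sigma^\perp_{ab}\xi^b .
$$
The last step uses $(D-2)\xi_a=\xi_a(E+\Delta-1)$.

The longitudinal part is fixed by the quadratic Casimir:
$$
p\cdot k=D(D-d)-\tfrac12L_{bc}L^{bc}-C.\tag{B.2}
$$

At $p^I=0$ we have $\xi_I=iMS_{zI}$ and $\Sigma^\perp_{IJ}=S_{IJ}$. With $c=-\frac12S_{IJ}S_{IJ}$, the commutation relations give
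$$
S_{IJ}S_{zJ}=\tfrac12[c,S_{zI}]+\tfrac{d-2}2S_{zI}.
$$
Therefore
$$
b_I=iM\left(\nu S_{zI}-\tfrac12[c,S_{zI}]\right)=iMB_I ,\tag{B.3}
$$
with $B_I$ as in (3.6).

In the frame (3.3), $\Sigma^\perp_{ab}$ becomes $S_{ab}$ and $b_a$ becomes $iMB_a$. Substituting (B.1)–(B.3) into $L_{za}=\frac i2(\ell p_a-k_a/\ell)$ gives (3.5).

## C From generators to finite transformations

We derive (4.6) from (4.5).

**Transformations that stay in $\mathcal O_+$.** Let $\varphi\in\mathcal F$. Let $\Lambda_t$, $0\le t\le1$, be a smooth path from the identity such that $\varphi_t=\pi(\Lambda_t)\varphi$ is supported in $\mathcal O_+$ for all $t$. Put $X_t=\dot\Lambda_t\Lambda_t^{-1}$, and let $\Pi_N$ project onto the types with $|\sigma_1|\le N$.

Differentiating $U_n(\Lambda_t)^{-1}\Gamma_n\Pi_N\varphi_t$ gives
$$
\|U_n(\Lambda_1)\Gamma_n\Pi_N\varphi-\Gamma_n\Pi_N\varphi_1\|\le\int_0^1dt\,\Big(\|(X_t\Gamma_n-\Gamma_nX_t)\Pi_N\varphi_t\|+\|[X_t,\Pi_N]\varphi_t\|\Big).\tag{C.1}
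$$
At fixed $N$, the first term tends to zero by (4.5). In the second term only $T_a/M$ fails to commute with $\Pi_N$. This operator is bounded on the supports involved, so the second term tends to zero as $N\to\infty$. Hence
$$
U_n(\Lambda_1)\Gamma_n\varphi-\Gamma_n\pi(\Lambda_1)\varphi\to0.\tag{C.2}
$$
Translations preserve $\mathcal F$, and the same argument applies to them without truncation. In (4.6) we may therefore move the translation onto $\varphi'$ and assume $g=\Lambda$.

**General Lorentz transformations.** Fix $\Lambda$ and a point $k\in\operatorname{supp}\varphi$.

Suppose $\Lambda k\in\mathcal O_+$. Both $\mathcal O_+$ and the stabilizer of $k$ in $\mathrm{Spin}(1,d)$ are connected. So there is a path from the identity to $\Lambda$ that keeps $k$, and hence a neighbourhood of $k$, inside $\mathcal O_+$.

Suppose instead $\Lambda k\notin\mathcal O_+$. Then $\Lambda$ maps a neighbourhood of $k$ away from $\operatorname{supp}\varphi'$.

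By a finite partition of unity, we may assume that $\varphi$ is supported in one such neighbourhood. In the first case, (4.6) follows from (C.2).

In the second case, the right-hand side of (4.6) vanishes. Choose a real test function $\chi(p)=\int dx\,\hat\chi(x)e^{ix\cdot p}$ on $\mathbb R^{1,d}$ that equals $1$ on $\operatorname{supp}\varphi'$ and $0$ on $\Lambda\operatorname{supp}\varphi$. The operators
$$
\chi_n=\int dx\,\hat\chi(x)\,U_n(x,1)
$$
are self-adjoint and uniformly bounded. Because $\mathcal P_\mu$ is a Lorentz vector, they satisfy $\chi_nU_n(\Lambda)=U_n(\Lambda)(\chi\circ\Lambda)_n$ exactly.

Convergence of the translations gives $\chi_n\Gamma_n\varphi'-\Gamma_n\varphi'\to0$ and $(\chi\circ\Lambda)_n\Gamma_n\varphi\to0$. So the left-hand side of (4.6) also tends to zero.

**Uniformity.** By (4.5), the norms $\|X\Gamma_n\varphi\|$ are bounded in $n$. With (2.5), this makes the matrix elements equicontinuous on compact sets. Pointwise convergence is therefore uniform there.

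## D Rotation matrices at large spin

Equation (4.7) is a form of the known contraction of rotation groups to Euclidean groups [22]. We give a direct proof.

Let $\Pi$ project $V_Y$ onto the subspace where $S_{z,d-1}=is$, which carries $\tau=\tau(Y)$. For $u\in\mathrm{Spin}(d-1)$, define
$$
(Rv)(u)=\Pi\,u^{-1}v.
$$
This is an equivariant map $V_Y\to L^2(S^{d-2},\tau)$, where the point of the sphere is $n_I=u_{I,d-1}$.

We have $u^{-1}S_{zI}u=u_{IJ}S_{zJ}$. The term $J=d-1$ contributes $is\,n_I$. For $J<d-1$, one of the combinations $S_{zJ}\pm iS_{d-1,J}$ lowers the eigenvalue of $-iS_{z,d-1}$, so $\Pi$ annihilates its image. We may thus replace $\Pi S_{zJ}$ by $\mp i\,\Pi S_{d-1,J}$, which acts as a derivative in $u$. Hence
$$
R\,S_{zI}=(is\,n_I+\nabla_I)\,R,\tag{D.1}
$$
where $\nabla_I$ is a first-order operator independent of $s$. Both $n_I$ and $\nabla_I$ are vector operators, so they shift $\sigma$ by at most one step.

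By (D.1), the kernel of $R$ is $\mathfrak{so}(d)$-invariant, so $R$ is injective. By Frobenius reciprocity and (2.3), its image consists of the types with $|\sigma_1|\le s$. On each type, $R$ is a positive number $\rho_\sigma$ times an isometry. Let $\iota$ be the inverse of these isometries, extended by zero on the remaining types.

For fixed $\sigma,\sigma'$ and large $s$, the block $(\sigma',\sigma)$ of $s^{-1}\iota^\dagger S_{zI}\,\iota$ is $\lambda Q_{\sigma'\sigma}$, where
$$
\lambda=\rho_\sigma/\rho_{\sigma'},\qquad Q=in_I+\nabla_I/s .
$$
Anti-hermiticity of $S_{zI}$ gives $\lambda^2\|Q_{\sigma'\sigma}\|=\|Q_{\sigma\sigma'}\|$.

If $(n_I)_{\sigma'\sigma}\ne0$, both norms tend to the same non-zero limit as $s\to\infty$, so $\lambda\to1$. If $(n_I)_{\sigma'\sigma}=0$, then
$$
\|\lambda Q_{\sigma'\sigma}\|^2=\|Q_{\sigma'\sigma}\|\,\|Q_{\sigma\sigma'}\|\to0 .
$$
In both cases the block tends to $i(n_I)_{\sigma'\sigma}$, which proves (4.7).
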